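\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}
\newtheorem{cnstr}[prp]{Construction}
\newtheorem{obs}[prp]{Observation}
\newtheorem{rec}[prp]{Recollection}
\newtheorem{exm}[prp]{Example}
\newtheorem{rem}[prp]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Spc}{\mathscr{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rlim}{\mathrm{lim}^{\mathrm{rlax}}\,}
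\newcommand{\Top}{\mathbf{Top}}
\newcommand{\StrTop}{\mathbf{StrTop}}
\newcommand{\LocCocart}{\mathbf{LocCocart}^{\mathrm{top}}}
\newcommand{\Tow}{\mathbf{Tow}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\title{Reconstruction of stratified $\infty$-topoi over infinite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the posets $P$ for which $P$-stratified $\infty$-topoi can be rebuilt from their strata, and how much gluing data this takes. Locally cocartesian fibrations over $P^{\op}$, which suffice for finite $P$ by a theorem of Shah, suffice exactly when every $P^{\geq p}$ is finite. Our main result is that, for an ordinal $\alpha\geq 1$, towers of $\alpha$ left-exact comonads classify $P$-stratified $\infty$-topoi if and only if $P$ is noetherian and all its elements have rank less than $\omega^\alpha$. This gives a classification over every noetherian poset. Over any other poset, a nonempty stratified $\infty$-topos can have only empty strata. We also extend Shah's recollement on right-lax limits beyond down-finite posets.
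\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Artin gluing recovers an $\infty$-topos from an open subtopos, its closed complement, and one left-exact functor between the two \cite[\S A.8]{HA}. A stratification over a poset $P$ cuts an $\infty$-topos $\X$ into many pieces $\X_p$, and one would like to know which gluing data put them back together. For finite $P$ the answer was conjectured by Barwick--Glasman--Haine \cite[Rem.~8.2.7]{BGH} and established by Shah \cite[Thm.~B]{Sha}: the strata are the fibers of a locally cocartesian fibration $\G(\X)\to P^{\op}$, the \emph{gluing diagram}, whose right-lax limit is $\X$. His proof rests on a recollement for right-lax limits over down-finite posets \cite[Thm.~A]{Sha}. This paper treats infinite posets.

We begin with the recollement. Write $\sd(Q)$ for the poset of nonempty finite chains, or \emph{strings}, in a poset $Q$. For a locally cocartesian fibration $E\to Q$, the right-lax limit $\rlim E$ consists of the functors $\sd(Q)\to E$ over $Q$ that preserve locally cocartesian edges. For $e\in E_p$, let $\rho(e)\in\rlim E$ be the value at $e$ of the right adjoint to evaluation at $p$.

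\begin{thmx}[\S\ref{sec:recoll}]\label{thmA}
Let $Q$ be a poset, $Q_0$ a sieve with complement $Q_1$, and $E\to Q$ a locally cocartesian fibration whose fibers have finite limits and whose pushforward functors are left exact. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $Q_1$ has no infinite strictly descending chain, and $E_x$ has limits indexed by $\sd(Q^{<x})$ for all $x\in Q_1$;
\item the fibers are presentable and the pushforward functors are accessible.
\end{enumerate}
Then the restriction functors $j^*$ to $Q_0$ and $i^*$ to $Q_1$ exhibit $\rlim E$ as a recollement of $\rlim E|_{Q_0}$ and $\rlim E|_{Q_1}$. The object $g=j_*f$ is the limit of $\rho\circ f\colon\sd(Q_0)\to\rlim E$, and for every $x\in Q_1$ it satisfies
\begin{equation}\label{eq:match}
g[x]\xrightarrow{\ \simeq\ }\lim_{\sigma\in\sd(Q^{<x})}g(\sigma\cup\{x\}).
\end{equation}
In case (a), $g$ is the only extension of $f$ with this property.
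\end{thmx}

Condition (a) holds whenever $Q$ is down-finite. Completeness of the fibers alone is not enough (Example~\ref{exm:ord}).

Next we find the exact range in which gluing diagrams classify. Let $\StrTop_P$ be the $\infty$-category of $P$-stratified $\infty$-topoi. Let $\LocCocart_{P^{\op}}$ be that of locally cocartesian fibrations over $P^{\op}$ with $\infty$-topoi as fibers and accessible left-exact pushforward functors (Definition~\ref{dfn:toposic}). Write $\Phi^p\colon\X\to\X_p$ for restriction to a stratum and $\pr\colon\G(\X)\to\X$ for the functor that includes each stratum into $\X$.

\begin{thmx}[\S\ref{sec:diagram}]\label{thmB}
Let $P$ be any poset.
\begin{enumerate}
\item The functor $\G\colon\StrTop_P\to\LocCocart_{P^{\op}}$ has a fully faithful left adjoint $\rlim$. The counit $\Theta\colon\rlim\G(\X)\to\X$ has direct image $f\mapsto\lim(\pr\circ f)$.
\item For a given $\X$, the counit $\Theta$ is an equivalence if and only if
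\begin{enumerate}[label=(\roman*)]
\item the functors $\Phi^p$ are jointly conservative, and
\item for all $p$ and all $f\in\rlim\G(\X)|_{(P^{>p})^{\op}}$, the functor $\Phi^p$ preserves the limit of $\pr\circ f$.
\end{enumerate}
\item The adjunction is an equivalence if and only if $P^{\geq p}$ is finite for every $p\in P$.
\end{enumerate}
\end{thmx}

Outside this range we need finer gluing data. The functor $(\Phi^p)_p\colon\X\to\X^0=\prod_p\X_p$ induces an accessible left-exact comonad $T_0$ on $\X^0$. It is \emph{unitriangular}: the counit $(T_0y)_p\to y_p$ is an equivalence whenever $y_q$ is terminal for all $q>p$. The $T_0$-coalgebras form an $\infty$-topos $\X^1$, the functor $\X\to\X^1$ induces a comonad $T_1$ on $\X^1$, and so on transfinitely. We obtain geometric morphisms
\[ \X^0\to\X^1\to\cdots\to\X^\alpha\xrightarrow{\ g_\alpha\ }\X . \]
Abstractly, a \emph{$P$-gluing tower of length $\alpha$} consists of a family of $\infty$-topoi indexed by $P$ and such a sequence $(T_\beta)_{\beta<\alpha}$ of accessible left-exact comonads. We require that $T_0$ be unitriangular and that each later $T_\beta$ act trivially on the objects that come from earlier stages by direct image (Definition~\ref{dfn:gluingtower}). These towers form an $\infty$-category $\Tow^\alpha_P$.

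Call $P$ \emph{noetherian} if it has no infinite strictly ascending chain. In that case each element has an ordinal \emph{rank}, defined by $\rk(p)=\sup_{q>p}(\rk(q)+1)$. Our main result is the following.

\begin{thmx}[\S\ref{sec:tower}]\label{thmC}
Let $P$ be any poset and $\alpha\geq1$ an ordinal.
\begin{enumerate}
\item The assignment $\X\mapsto\X^\bullet$ is a functor $\StrTop_P\to\Tow_P^\alpha$. It has a fully faithful left adjoint $\Y^\bullet\mapsto\Y^\alpha$, and the counit is $g_\alpha$.
\item This adjunction is an equivalence if and only if $P$ is noetherian and $\rk(p)<\omega^\alpha$ for all $p\in P$.
\item If $P$ is not noetherian, there is a nonempty $P$-stratified $\infty$-topos all of whose strata are empty.
\end{enumerate}
\end{thmx}

Thus stratified $\infty$-topoi over every noetherian poset are classified by gluing towers, and we know the least length that works. When the rank bound fails, there is an $\X$ that is not equivalent to $\X^\alpha$ although the two have the same tower of length $\alpha$. By (3), no classification by strata and gluing data among them extends beyond noetherian posets.

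\begin{rem}
Take $\alpha=1$. Then $P$-stratified $\infty$-topoi are the same as families of $\infty$-topoi with one unitriangular accessible left-exact comonad on their product, if and only if each $P^{\geq p}$ has finite height. The poset obtained from $\mathbb N^{\op}$ by adding a least element already needs two comonads. This has no analogue for ordinary topoi, where every conservative inverse image functor is comonadic.
\end{rem}

\begin{rem}\label{rem:morphisms}
Morphisms in $\LocCocart_{P^{\op}}$ are for us all functors over $P^{\op}$ that are fiberwise geometric morphisms. The October 2021 version of \cite{Sha} also asks that they preserve locally cocartesian edges. That condition has to be dropped, even for $P=\{0<1\}$. Indeed, the inclusion of the open point into $\Shv(P)$ is a stratified morphism. Its source has gluing functor $\Spc\to\ast$ and its target has gluing functor $\id_\Spc$. If the induced functor preserved locally cocartesian edges, then $\id_\Spc$ would be constant. We do not use \cite[Thm.~B]{Sha}; the finite case is proved again along the way.
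\end{rem}

\subsection{What is new here}

For ordinary topoi, gluing along diagrams goes back to Wraith \cite{Wra}, and Niefield \cite{Nie} classified topoi over a finite poset by lax functors. Besides \cite{Sha}, the closest work on $\infty$-topoi is that of Uemura \cite{Uem}, who shows that oplax limits along accessible left-exact functors are $\infty$-topoi and proves a reconstruction theorem for finite shapes.

For presentable stable $\infty$-categories, Ayala--Mazel-Gee--Rozenblyum \cite[Thm.~A]{AMR} construct an adjunction over any poset and show that it is an equivalence over down-finite posets. Parts (1) and (3) of Theorem~\ref{thmB} are the unstable counterparts of that theorem and the discussion around it. The existence of the recollement in Theorem~\ref{thmA}(b) is \cite[Prop.~6.1.6]{AMR} when the fibers are stable, and we borrow from there the use of $j_!$. The example behind Theorem~\ref{thmC}(3) is also modeled on one of theirs.

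Iterated comonads are due to Applegate--Tierney \cite{AT}. Yanovski \cite{Yan} developed the tower for $\infty$-categories, and the formal lemmas of \S\ref{sec:formal} are close to his. His convergence theorem concerns monadic towers of presentable $\infty$-categories and does not apply to comonadic ones. To our knowledge, the classification in Theorem~\ref{thmC} and both directions of the bound $\omega^\alpha$ are new. The upper bound uses an argument in the style of descendability \cite[\S3]{Mat}. The lower bound is a transfinite version of the ghost lemma method, for which see \cite{Chr}.

\subsection{Conventions}

We write $\Spc$ for spaces and $\Top$ for $\infty$-topoi and geometric morphisms $g\colon\Y\to\X$, with adjunction $g^*\dashv g_*$. Colimits in $\Top$ are limits along inverse image functors \cite[Prop.~6.3.2.3]{HTT}. An \emph{open} of $\X$ is a $(-1)$-truncated object. We use the following standard facts.
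\begin{enumerate}[label=(F\arabic*)]
\item\label{F:glue} For an accessible left-exact functor $\phi\colon\U\to\Z$ of $\infty$-topoi, the comma $\infty$-category $\Gl(\phi)$ of pairs $(u,z\to\phi u)$ is an $\infty$-topos, with open part $\U$ and closed part $\Z$. For any open of an $\infty$-topos, the restrictions $j^*$ and $i^*$ to the open and closed parts are jointly conservative, and $x\simeq j_*j^*x\times_{i_*i^*j_*j^*x}i_*i^*x$ \cite[\S A.8]{HA}.
\item\label{F:local} Restriction to an open preserves limits and commutes with direct and inverse images. Equivalences of objects can be detected on an open cover. Hence a geometric morphism is an equivalence if it is so over each member of an open cover of its target.
\item\label{F:giraud} A presentable $\infty$-category is an $\infty$-topos if it has a jointly conservative family of functors to $\infty$-topoi that preserve colimits and finite limits. This follows from Giraud's axioms \cite[Thm.~6.1.0.6]{HTT}.
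\item\label{F:coalg} The coalgebras for an accessible comonad on a presentable $\infty$-category form a presentable $\infty$-category \cite[Prop.~3.8]{Ram}. The forgetful functor creates colimits, and also finite limits if the comonad is left exact. So the coalgebras for an accessible left-exact comonad on an $\infty$-topos form an $\infty$-topos.
\item\label{F:BBL} A left adjoint $F$ between complete $\infty$-categories is comonadic if and only if it is conservative and preserves totalizations of $F$-split cosimplicial objects \cite[Thm.~4.7.3.5]{HA}.
\end{enumerate}

\section{Recollements on right-lax limits}\label{sec:recoll}

In this section $Q$ is a poset and $\lambda\colon E\to Q$ is a locally cocartesian fibration with locally small fibers and pushforward functors $\Gamma_p^q\colon E_p\to E_q$. We regard $\sd(Q)$ as lying over $Q$ by taking maxima. Its locally cocartesian edges are the maps $\sigma\to\sigma\cup\{q\}$ with $q\geq\max\sigma$. We write $\ev_q(f)=f[q]$ for the value of $f\in\rlim E$ on a one-element string. The functors $\ev_q$ are jointly conservative.

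\begin{rec}\label{rec:shah}
We need two results from \cite[\S3.2]{Sha}, valid for any poset $Q$ and sieve $Q_0$.
\begin{enumerate}
\item Let $\sd(Q)_0$ consist of the strings whose minimum lies in $Q_0$. Restriction is an equivalence from the functors $\sd(Q)_0\to E$ over $Q$ that preserve locally cocartesian edges to $\rlim E|_{Q_0}$.
\item Suppose the fibers have finite limits and the pushforward functors are left exact. Then $\rlim E$ has finite limits, computed at each string. The restriction $i^*$ to $Q\setminus Q_0$ has a fully faithful right adjoint $i_*$, and $j^*i_*$ is constant at the terminal object.
\end{enumerate}
\end{rec}

\begin{obs}\label{obs:max}
Let $q\in Q$ be maximal, and put $Q'=Q\setminus\{q\}$ and $K=\sd(Q^{<q})$. The simplicial set $\sd(Q)$ is the union of $\sd(Q)\setminus\{[q]\}$ and $K^{\triangleleft}$ along the copy of $K$ given by the strings $\sigma\cup\{q\}$. By Recollection~\ref{rec:shah}(1), an object $f'\in\rlim E|_{Q'}$ determines a diagram $K\to E_q$, $\sigma\mapsto f'(\sigma\cup\{q\})$. So $\rlim E$ is the comma $\infty$-category of triples $(z,f',c)$, where $z\in E_q$ and $c$ is a cone from $z$ to this diagram.

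If $E_q$ has $K$-indexed limits, it follows that restriction to $Q'$ has a fully faithful right adjoint. Its image consists of the objects that satisfy \eqref{eq:match} at $q$.
\end{obs}

\subsection{A Yoneda description}

We now describe $\rlim E$ without subdivisions. The description is an instance of the principle that lax limits and lax colimits of profunctors agree \cite{Str}. It takes the place of the mate correspondence used in \cite{AMR,Sha}.

\begin{cnstr}
Let $\widehat\Spc$ denote large spaces. Let $L(E)\subset\Fun(E,\widehat\Spc)^{\op}$ be the full subcategory of functors whose restriction to every fiber is corepresentable. For $f\in\rlim E$, put
\[ h_f=\colim_{\sigma\in\sd(Q)^{\op}}\Map_E(f(\sigma),-). \]
\end{cnstr}

\begin{lem}\label{lem:corep}
For each $q\in Q$, the string $[q]$ induces an equivalence $\Map_{E_q}(f[q],-)\to h_f|_{E_q}$.
\end{lem}
\begin{proof}
Fix $e\in E_q$ and let $D(\sigma)=\Map_E(f(\sigma),e)$. This space is empty unless $\sigma\subset Q^{\leq q}$, so we may assume that $q$ is the greatest element of $Q$. Let $M\subset\sd(Q)$ consist of the strings containing $q$. The inclusion of $M$ has the left adjoint $r(\sigma)=\sigma\cup\{q\}$. Since $f$ preserves locally cocartesian edges, $D\circ r\to D$ is an equivalence. The functor $r^{\op}$ is a right adjoint, hence cofinal. So $\colim D\simeq\colim_{M^{\op}}D$, and this is $D([q])$ because $[q]$ is initial in $M$.
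\end{proof}

\begin{prp}\label{prp:yoneda}
The functor $H\colon\rlim E\to L(E)$, $f\mapsto h_f$, is an equivalence, compatibly with restriction to subposets.
\end{prp}
\begin{proof}
For subposets $S'\subset S$, functoriality of colimits gives maps $h_{f|S'}\to h_{f|S}|_{E|_{S'}}$, which make $H$ lax natural in $S$. These maps are equivalences by Lemma~\ref{lem:corep}, so $H$ is natural in $S$. Now $\sd(Q)$ and $E$ are the filtered unions of $\sd(F)$ and $E|_F$ over the finite subposets $F$. Both sides of $H$ are therefore limits over $F$, and we may assume that $Q$ is finite.

We induct on $|Q|$, the empty case being trivial. Choose $q$ maximal and use the notation of Observation~\ref{obs:max}. The inclusion $u\colon E'=E|_{Q'}\to E$ is a sieve with complement $E_q$. So a functor on $E$ amounts to a functor $h'$ on $E'$, a functor $k$ on $E_q$, and a map $(u_!h')|_{E_q}\to k$, where $u_!$ is left Kan extension. Thus both
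\[ \rlim E\to E_q\times\rlim E'\qquad\text{and}\qquad L(E)\to E_q\times L(E') \]
are projections from comma $\infty$-categories, and hence bifibrations \cite[\S2.4.7]{HTT}. The functor $H$ covers an equivalence by the inductive hypothesis, so it suffices to compare the fibers over a pair $(z,f')$. We have
\[ (u_!h_{f'})|_{E_q}\simeq\colim_{\sigma\in\sd(Q')^{\op}}\Map_E(f'(\sigma),-)|_{E_q}\simeq\colim_{\sigma\in K^{\op}}\Map_{E_q}(f'(\sigma\cup\{q\}),-). \]
On fibers, $H$ sends a cone $c$ to the map from this colimit to $\Map_{E_q}(z,-)$ that $c$ induces. This is an equivalence by the Yoneda lemma.
\end{proof}

\begin{cor}\label{cor:yoneda}
\begin{enumerate}
\item Suppose the fibers have terminal objects and the pushforward functors preserve them. There is a functor $\rho\colon E\to\rlim E$ with $\Map(g,\rho e)\simeq h_g(e)$, naturally in $g$ and $e$. Its restriction to $E_p$ is right adjoint to $\ev_p$. The map $\Map_E(e,e')\to\Map(\rho e,\rho e')$ is an equivalence whenever $\lambda e\leq\lambda e'$.
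\item Suppose the fibers have initial objects. Then restriction to a sieve $Q_0$ has a fully faithful left adjoint $j_!$, and $(j_!f)[q]$ is initial for $q\notin Q_0$.
\item If the fibers are cocomplete, then so is $\rlim E$, and each $\ev_q$ preserves colimits. If the fibers are presentable and the pushforward functors are accessible, then $\rlim E$ is presentable.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $t\in\rlim E$ send each string to a terminal object of its fiber. For $e\in E_p$, form the pushout
\[ k=\Map_E(e,-)\amalg_{\Map_E(t[p],-)}h_t . \]
If $q\geq p$, then $\Map_E(t[p],-)\to h_t$ is an equivalence on $E_q$, so $\Map_E(e,-)\to k$ is too, and $k|_{E_q}$ is corepresented by $\Gamma_p^qe$. For other $q$, we have $k|_{E_q}\simeq h_t|_{E_q}$. So $k\simeq h_{\rho e}$ for an object $\rho e$. The spaces $h_g(t[p])$ and $\Nat(h_t,h_g)=\lim_\sigma h_g(t(\sigma))$ are contractible, which gives $\Map(g,\rho e)\simeq\Nat(k,h_g)\simeq h_g(e)$. Since $\rho e$ represents $g\mapsto h_g(e)$, it is functorial in $e$. The last assertion is the equivalence $\Map_E(e,e')\to k(e')$.

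(2) Right Kan extension along the sieve $E|_{Q_0}\subset E$ extends a functor by the point. On a fiber, the constant functor at the point is corepresented by the initial object.

(3) Corepresentable functors on a cocomplete $\infty$-category are closed under small limits. Accessibility follows from \cite[Prop.~5.4.7.11]{HTT}, applied to $\sd(Q)\times_QE\to\sd(Q)$.
\end{proof}

\subsection{The recollement}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Assume (a). Choose a well-ordering $(x_\beta)$ of $Q_1$ that extends its partial order, and let $S_\beta=Q_0\cup\{x_\gamma:\gamma<\beta\}$. Each $S_\beta$ is a sieve, and $x_\beta$ is maximal in $S_{\beta+1}$. At a limit ordinal, $\rlim E|_{S_\beta}$ is the limit of the earlier terms. By transfinite induction and Observation~\ref{obs:max}, every $f\in\rlim E|_{Q_0}$ has an extension $g$ satisfying \eqref{eq:match} on $Q_1$. The same induction shows that, for any such $g$, the map $\Map(g',g)\to\Map(j^*g',f)$ is an equivalence for all $g'$. So $j_*$ exists and is fully faithful, and $g\simeq j_*f$.

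Assume (b). By Corollary~\ref{cor:yoneda}, $j^*$ is a colimit-preserving functor of presentable $\infty$-categories with a fully faithful left adjoint. It therefore has a fully faithful right adjoint $j_*$. Let $x\in Q_1$, and let $u$ be a morphism of $\rlim E|_{Q^{\leq x}}$ that is an equivalence over $Q^{<x}$. The extension of $u$ to $Q$ by initial objects is inverted by $j^*$. By adjunction, $(j_*f)|_{Q^{\leq x}}$ is local with respect to every such $u$. Observation~\ref{obs:max} now gives \eqref{eq:match}.

In both cases the axioms of a recollement follow from Recollection~\ref{rec:shah}(2) and the joint conservativity of the $\ev_q$. Finally, Proposition~\ref{prp:yoneda} gives
\[ \Map(g',j_*f)\simeq\Nat(h_f,h_{j^*g'})\simeq\lim_{\sigma\in\sd(Q_0)}h_{g'}(f(\sigma))\simeq\lim_{\sigma\in\sd(Q_0)}\Map(g',\rho f(\sigma)). \qedhere \]
\end{proof}

\begin{rem}
If $\ev_x$ preserves the limit of $\rho\circ f$, we recover the pointwise formula of \cite[Thm.~A]{Sha}. In general that formula fails. Let $Q_0=\{a_n\}$ be an infinite antichain lying below $Q_1=\{x<y\}$, and let $E$ be a cocartesian fibration with complete fibers. Then \eqref{eq:match} gives $(j_*f)[y]\simeq\Gamma_x^y\prod_n\Gamma_{a_n}^xf[a_n]$. The pointwise formula would move the product outside $\Gamma_x^y$.
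\end{rem}

\begin{exm}\label{exm:ord}
Let $Q$ be generated by relations $x_{n+1}<x_n$ and $a_n<x_n$ for $n\in\mathbb N$, and let $Q_0=\{a_n\}$. Take every fiber to be the opposite of the class of ordinals, which has small limits. Let each generating relation act by the left-exact functor $s$ with $s(0)=0$ and $s(\xi)=\xi+1$ for $\xi>0$. An object $g$ of the right-lax limit satisfies $g[x_n]\geq s(g[a_n])$ and $g[x_n]\geq s(g[x_{n+1}])$ as ordinals. If $g[a_n]=1$ for all $n$, then the $g[x_n]$ strictly decrease, which is impossible. So $j^*$ is not essentially surjective.
\end{exm}

\section{Reconstruction from the gluing diagram}\label{sec:diagram}

A \emph{$P$-stratification} of an $\infty$-topos $\X$ is a map $O\mapsto U_O$ from the cosieves of $P$ to the opens of $\X$ that preserves joins and finite meets \cite[Def.~8.2.1]{BGH}. A morphism in $\StrTop_P$ is a geometric morphism whose inverse image preserves the $U_O$.

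Write $U_p$ and $U_{>p}$ for the opens attached to $P^{\geq p}$ and $P^{>p}$. The \emph{stratum} $\X_p$ is the closed complement of $U_{>p}$ in $\X_{/U_p}$. We regard it as a full subcategory of $\X$ by direct image, with reflection $\Phi^p$. More generally, a difference $C=O\setminus O'$ of cosieves $O'\subset O$ determines the closed complement $\X_C$ of $U_{O'}$ in $\X_{/U_O}$. It is $C$-stratified, with strata $\X_p$ for $p\in C$.

A geometric morphism $g\colon\Y\to\X$ factors through $\X_p$ if and only if $g^*U_p\simeq1$ and $g^*U_{>p}\simeq\emptyset$. Since $U_O\wedge U_p\leq U_{>p}$ for $p\notin O$, this is equivalent to
\begin{equation}\label{eq:stratum}
g^*U_O\simeq1\ \text{ for } p\in O,\qquad g^*U_O\simeq\emptyset\ \text{ for } p\notin O.
\end{equation}
In particular, if $q\notin P^{\geq p}$, then $\Phi^qU_p\simeq\emptyset$, so the objects of $\X_q$ become terminal over $U_p$.

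\begin{lem}\label{lem:recognize}
Let $e_p\colon\Y_p\to\X$, for $p\in P$, be geometric morphisms with each $e_{p*}$ fully faithful and the $e_p^*$ jointly conservative. Suppose given opens $U_O$ such that each $e_p$ satisfies \eqref{eq:stratum}. Then the $U_O$ form a $P$-stratification, and $e_p$ identifies $\Y_p$ with $\X_p$.
\end{lem}
\begin{proof}
Preservation of joins and finite meets may be checked after applying the $e_p^*$. The composite of $\Phi^p$ with the fully faithful functors $\X_p\subset\X_{/U_p}\to\X$, the second being the forgetful functor, is
\[ \kappa(x)=(x\times U_p)\amalg_{x\times U_{>p}}U_{>p}. \]
Now $e_p^*\kappa\simeq e_p^*$, while $e_q^*\kappa$ is constant for $q\neq p$. So the localizations $\Phi^p$ and $e_p^*$ invert the same morphisms.
\end{proof}

\begin{lem}\label{lem:conservative}
If $P$ is noetherian, the functors $\Phi^p$ are jointly conservative.
\end{lem}
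\begin{proof}
Let $u$ be inverted by every $\Phi^p$. If $u$ is an equivalence over $U_q$ for all $q>p$, then it is an equivalence over $U_{>p}$ by \ref{F:local}, and over $U_p$ by \ref{F:glue}. By noetherian induction it is an equivalence over every $U_p$, and these cover $\X$.
\end{proof}

\begin{dfn}\label{dfn:toposic}
A locally cocartesian fibration over $P^{\op}$ is \emph{toposic} if its fibers are $\infty$-topoi and its pushforward functors are accessible and left exact. A morphism in $\LocCocart_{P^{\op}}$ is a functor over $P^{\op}$ that is the direct image of a geometric morphism on each fiber.

The \emph{gluing diagram} $\G(\X)\subset\X\times P^{\op}$ is the full subcategory of pairs $(x,p)$ with $x\in\X_p$. It is toposic, with pushforward functors $\Phi^q|_{\X_p}$ for $q\leq p$. By \eqref{eq:stratum}, the direct image of a stratified morphism preserves strata, so $\G$ is a functor.
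\end{dfn}

\begin{proof}[Proof of Theorem~\ref{thmB}]
(1) Let $\lambda\colon E\to P^{\op}$ be toposic and put $\X=\rlim E$. By Corollary~\ref{cor:yoneda}(3), Recollection~\ref{rec:shah}(2) and \ref{F:giraud}, $\X$ is an $\infty$-topos. Each $\ev_p$ is an inverse image functor with fully faithful right adjoint $\rho|_{E_p}$. A cosieve $O\subset P$ is a sieve in $P^{\op}$, and we let $U_O=j_!(1)$. By Lemma~\ref{lem:recognize}, these opens stratify $\X$, with strata $\rho(E_p)$. The functor
\[ \eta=(\rho,\lambda)\colon E\to\G(\X) \]
is therefore essentially surjective, and it is fully faithful by Corollary~\ref{cor:yoneda}(1).

Let $\Y$ be another $P$-stratified $\infty$-topos. By Proposition~\ref{prp:yoneda}, a functor $\Y\to\X$ is the same as a functor $M\colon\Y^{\op}\times E\to\Spc$ such that each $M(y,-)$ is corepresentable on every fiber. The functor $\Y\to\X$ preserves colimits if and only if each $M(-,e)$ preserves limits, that is, is representable. So colimit-preserving functors $g^*\colon\Y\to\X$ correspond to functors $F\colon E\to\Y$ whose restrictions $F_p$ to the fibers have left adjoints. From
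\[ M(y,e)\simeq\Map(g^*y,\rho e)\simeq\Map(y,g_*\rho e) \]
we see that $F=g_*\rho$, and that the left adjoint of $F_p$ is $\ev_pg^*$.

Hence $g^*$ is left exact if and only if every $F_p$ is geometric. By \eqref{eq:stratum}, $g$ is then stratified if and only if every $F_p$ lands in $\Y_p$. This shows that $g\mapsto\G(g)\circ\eta$ is an equivalence $\Map(\X,\Y)\to\Map(E,\G(\Y))$. So $\rlim$ is left adjoint to $\G$, and it is fully faithful because the unit $\eta$ is an equivalence.

The counit is characterized by $\Theta_*\rho\simeq\pr$. Theorem~\ref{thmA} with $Q_0=Q$ gives $f\simeq\lim(\rho\circ f)$, whence $\Theta_*f\simeq\lim(\pr\circ f)$.

(2) Since $\ev_p\Theta^*\simeq\Phi^p$, condition (i) says that $\Theta^*$ is conservative. It suffices to show that (ii) holds if and only if $\Theta_*$ is fully faithful. We omit $\pr$ from the notation. The value at $p$ of the counit $\Theta^*\Theta_*f\to f$ is the map
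\[ \varepsilon_p\colon\Phi^p(\lim f)\to f[p] \]
induced by the projection. Over $U_p$, the diagram $f$ becomes terminal outside the sieve $\sd((P^{\geq p})^{\op})$, so its limit there may be computed on this sieve. Put $K=\sd((P^{>p})^{\op})$. The sieve is the union of $K\times\Delta^1$ and $K^{\triangleleft}$ along $K\times\{1\}$, and $f(\sigma\cup\{p\})\simeq\Phi^pf(\sigma)$ for $\sigma\in K$. Since $\X_p$ is closed under limits and $\Phi^p$ is left exact, we obtain
\[ \Phi^p(\lim f)\simeq\Phi^p(\lim\nolimits_Kf)\times_{\lim_K\Phi^pf}f[p]. \]
So $\varepsilon_p$ is a base change of the comparison map $\Phi^p(\lim_Kf)\to\lim_K\Phi^pf$. Thus (ii) implies that $\Theta_*$ is fully faithful.

Conversely, let $f$ be given over $(P^{>p})^{\op}$. Extend it over $p$ so that \eqref{eq:match} holds at $p$, and then to $P^{\op}$ by Corollary~\ref{cor:yoneda}(2). For this extension, $\varepsilon_p$ is the comparison map itself.

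(3) If every $P^{\geq p}$ is finite, then (i) holds by Lemma~\ref{lem:conservative}, and (ii) holds because the limits are finite.

Otherwise, choose $p$ and distinct elements $p_n>p$ for $n\in\mathbb N$. Let $X=\mathbb N\cup\{\infty\}$ be the one-point compactification, stratified by $n\mapsto p_n$ and $\infty\mapsto p$. Let $X^\delta$ be the same set with the discrete topology. The stratified morphism $\Shv(X^\delta)\to\Shv(X)$ is not an equivalence, but it is an equivalence on strata. On both sides all pushforward functors between distinct strata are constant at the terminal object, because the points are closed. So $\G$ sends this morphism to an equivalence, and $\G$ is not conservative.
\end{proof}

\section{Reconstruction from gluing towers}\label{sec:tower}

\subsection{Comonadic towers}\label{sec:formal}

Call a geometric morphism \emph{comonadic} if its inverse image is. Given $g\colon\Y\to\X$, call $y\in\Y$ \emph{$g$-fixed} if the counit $g^*g_*y\to y$ is an equivalence.

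\begin{obs}\label{obs:fixed}
For $\Y\xrightarrow{t}\Y'\xrightarrow{g'}\X$, the counit of $g't$ is the composite $t^*g'^*g'_*t_*y\to t^*t_*y\to y$. Consider the statements that $y$ is $t$-fixed, that $t_*y$ is $g'$-fixed, and that $y$ is $g't$-fixed. The first two imply the third. If $t^*$ is conservative, any two imply the remaining one.
\end{obs}

\begin{cnstr}\label{cnstr:factor}
Let $g\colon\Y\to\X$ be a geometric morphism and $\Y'$ the $\infty$-category of $g^*g_*$-coalgebras. By \ref{F:coalg} we obtain a factorization $\Y\xrightarrow{t}\Y'\xrightarrow{g'}\X$ in $\Top$, the \emph{comonadic factorization} of $g$. It is characterized by two properties: $t$ is comonadic, and every object $t_*y$ is $g'$-fixed. Indeed, the second property says that the map of comonads $g^*g_*\to t^*t_*$ is an equivalence.
\end{cnstr}

\begin{lem}\label{lem:lift}
Let $g=g't$ be a comonadic factorization. Let $s\colon\W\to\W'$ be comonadic, and let $a\colon\W\to\Y$ and $b\colon\W'\to\X$ be given with $bs\simeq ga$. Then the space of morphisms $d\colon\W'\to\Y'$ with compatible equivalences $ds\simeq ta$ and $g'd\simeq b$ is contractible.
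\end{lem}
\begin{proof}
Any lift of $a^*t^*$ along $s^*$ preserves colimits and finite limits, because $s^*$ is conservative and preserves them. So we must show that precomposition with $g'^*$ identifies the lifts of $a^*t^*$ along $s^*$ with the lifts of $a^*g^*$. These lifts are the $s^*s_*$-comodule structures on $a^*t^*\in\Fun(\Y',\W)$ and on $a^*g^*\in\Fun(\X,\W)$, respectively.

Precomposition with $g'^*$ is equivariant for the action of $\Fun(\W,\W)$. The functors of the form $Gt^*$, with $G\colon\Y\to\W$, span a full subcategory that is stable under this action. On it, precomposition is fully faithful, since
\[ \Nat(Gt^*,G't^*)\simeq\Nat(Gt^*t_*,G')\simeq\Nat(Gg^*g_*,G')\simeq\Nat(Gg^*,G'g^*). \]
It therefore induces an equivalence on comodule structures.
\end{proof}

\begin{dfn}
A \emph{tower} of length $\alpha$ is a functor $\Y^\bullet\colon[0,\alpha]\to\Top$, with transition maps $t_{\beta\gamma}$, such that each $t_{\beta,\beta+1}$ is comonadic and $\Y^\gamma\simeq\colim_{\beta<\gamma}\Y^\beta$ at limit ordinals $\gamma$. All the $t_{\beta\gamma}^*$ are then conservative. We write $T_\beta$ for the comonad of $t_{\beta,\beta+1}$. The tower is \emph{reduced} if, for all $\beta<\gamma<\alpha$, every object in the image of $(t_{\beta\gamma})_*$ is $t_{\gamma,\gamma+1}$-fixed.

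The \emph{canonical tower} of $g\colon\Y\to\X$ is the tower over $\X$, with structure maps $g_\beta\colon\Y^\beta\to\X$, in which $g_0=g$ and each $g_\beta=g_{\beta+1}t_{\beta,\beta+1}$ is a comonadic factorization. If some $g_\beta$ is an equivalence, so are all later ones.
\end{dfn}

\begin{lem}\label{lem:reduced}
Canonical towers are reduced. Conversely, a reduced tower is the canonical tower of $t_{0\alpha}$.
\end{lem}
\begin{proof}
For $y\in\Y^\beta$ write $y_\gamma=(t_{\beta\gamma})_*y$. We first prove the following, for any tower.
\begin{itemize}
\item[$(\ast)$] If $y_\gamma$ is $t_{\gamma,\gamma+1}$-fixed for all $\beta\leq\gamma<\delta$, then $y$ is $t_{\beta\delta}$-fixed.
\end{itemize}
We induct on $\delta$. The successor step is Observation~\ref{obs:fixed}. If $\delta$ is a limit, the inductive hypothesis and Observation~\ref{obs:fixed} show that the counits $t_{\gamma\gamma'}^*y_{\gamma'}\to y_\gamma$ are equivalences for $\beta\leq\gamma\leq\gamma'<\delta$. So the $y_\gamma$ define an object $w$ of $\Y^\delta=\lim_\gamma\Y^\gamma$. For $w'\in\Y^\delta$ we have
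\[ \Map(w',w)\simeq\lim_\gamma\Map(t_{\gamma\delta}^*w',y_\gamma)\simeq\Map(t_{\beta\delta}^*w',y). \]
Thus $w\simeq y_\delta$, and $y$ is $t_{\beta\delta}$-fixed.

Now let $y\in\Y^{\beta+1}$ lie in the image of $(t_{\beta,\beta+1})_*$. If the tower is reduced, $(\ast)$ shows that $y$ is $t_{\beta+1,\alpha}$-fixed. By Construction~\ref{cnstr:factor}, this proves the second assertion.

If the tower is canonical, then $y$ is $g_{\beta+1}$-fixed. We show by induction on $\gamma\geq\beta+1$ that $y_\gamma$ is $t_{\gamma,\gamma+1}$-fixed. By $(\ast)$, the object $y$ is $t_{\beta+1,\gamma}$-fixed, so $y_\gamma$ is $g_\gamma$-fixed by Observation~\ref{obs:fixed}. This suffices, because $g_\gamma$ and $t_{\gamma,\gamma+1}$ have the same comonad.
\end{proof}

\begin{lem}\label{lem:change}
\begin{enumerate}
\item The canonical tower of $g\colon\Y\to\X$ commutes with restriction to an open or a closed subtopos of $\X$.
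\item Let $g=eg'$ with $g'\colon\Y\to\X'$ and $e\colon\X'\to\X$. Suppose that for all $\beta<\alpha$ the image of $(g'_\beta)_*$ consists of $e$-fixed objects. Then $g$ and $g'$ have the same canonical tower of length $\alpha$, and $g_\alpha\simeq eg'_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Fix an open $U$ of $\X$, and write $U$ also for its inverse images. In any $\infty$-topos over $\X$, the open and closed parts are the full subcategories defined by $x\times U\simeq x$ and by $x\times U\simeq U$. They are preserved by inverse images, compatible with limits along inverse images, and closed under totalizations. By \ref{F:BBL}, the restriction of a tower is thus a tower. Direct and inverse images commute with $j^*$, which is essentially surjective, and with $i_*$, which is fully faithful. So the second property in Construction~\ref{cnstr:factor} is also inherited by both restrictions.

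(2) View the canonical tower of $g'$ as a tower over $\X$. An object $(t_{\beta,\beta+1})_*y$ is $g'_{\beta+1}$-fixed, and its direct image $(g'_\beta)_*y$ is $e$-fixed. It is therefore $eg'_{\beta+1}$-fixed, and Construction~\ref{cnstr:factor} applies.
\end{proof}

\subsection{The adjunction}

\begin{dfn}\label{dfn:gluingtower}
A \emph{$P$-gluing tower} of length $\alpha\geq1$ is a family of $\infty$-topoi $(\Y_p)_{p\in P}$ together with a reduced tower $\Y^\bullet$ of length $\alpha$, such that $\Y^0=\prod_p\Y_p$ and $T_0$ is unitriangular. Here the product of $\infty$-categories is the coproduct in $\Top$. A morphism in $\Tow^\alpha_P$ is a family of geometric morphisms $\Y_p\to\Y'_p$ together with an extension of their coproduct to a natural transformation of towers.
\end{dfn}

\begin{cnstr}
For a $P$-stratified $\infty$-topos $\X$, let $\X^\bullet$ be the canonical tower of $g_0\colon\prod_p\X_p\to\X$. It is reduced by Lemma~\ref{lem:reduced}. We have $(T_0y)_p=\Phi^p(\prod_qy_q)$, with the product formed in $\X$. Restriction to $U_p$ preserves products and makes the factors with $q\notin P^{\geq p}$ terminal. So $T_0$ is unitriangular, and $\X^\bullet$ is a $P$-gluing tower.
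\end{cnstr}

\begin{proof}[Proof of Theorem~\ref{thmC}(1)]
Let $\Y^\bullet$ be a $P$-gluing tower and $t=t_{0\alpha}$. By Lemma~\ref{lem:reduced}, the comonad of $t$ is $T_0$. For a cosieve $O$, let $1_O\in\Y^0$ be terminal at the elements of $O$ and initial elsewhere. The counit $T_01_O\to1_O$ is an equivalence at $p\in O$ by unitriangularity, and at $p\notin O$ because the target is initial. So the open $U_O=t_*1_O$ satisfies $t^*U_O\simeq1_O$.

Unitriangularity also shows that the composite $\Y_p\to\Y^0\to\Y^\alpha$ has fully faithful direct image. By Lemma~\ref{lem:recognize}, $\Y^\alpha$ is $P$-stratified with strata $\Y_p$. Since $t^*$ is conservative, morphisms of gluing towers induce stratified morphisms. This defines a functor $\Tow_P^\alpha\to\StrTop_P$. Note that $g_\alpha\colon\X^\alpha\to\X$ is stratified.

Let $F\colon\Y^\alpha\to\X$ be stratified, and use it to regard $\Y^\bullet$ as a diagram over $\X$. We claim that the space of morphisms of gluing towers $\Y^\bullet\to\X^\bullet$ over $\X$ is contractible. At stage $0$, each $\Y_p\to\X$ factors uniquely through $\X_p$ by \eqref{eq:stratum}. The extension from stage $\beta$ to stage $\beta+1$ exists uniquely by Lemma~\ref{lem:lift}. The extension to a limit stage $\gamma$ exists uniquely because $\Y^\gamma$ is a colimit.

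So composition with $g_\alpha$ is an equivalence $\Map(\Y^\bullet,\X^\bullet)\to\Map(\Y^\alpha,\X)$. This gives the adjunction, and with it the functoriality of $\X^\bullet$. The unit is an equivalence by Lemma~\ref{lem:reduced}.
\end{proof}

\subsection{The upper bound}

Call a cosimplicial object of an $\infty$-topos \emph{good} if its totalization is preserved by every left-exact functor to an $\infty$-topos. Split cosimplicial objects are good. Goodness is preserved by left-exact functors and by finite limits of cosimplicial objects. By the pullback formula in \ref{F:glue}, a cosimplicial object is therefore good as soon as its restrictions to an open subtopos and to the closed complement are good.

\begin{prp}\label{prp:upper}
Let $\alpha\geq0$, and suppose there is a strictly order-reversing map $r\colon P\to\omega^\alpha$. Then $g_\alpha\colon\X^\alpha\to\X$ is an equivalence for every $P$-stratified $\infty$-topos $\X$.
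\end{prp}
\begin{proof}
By Lemma~\ref{lem:change}(1), the restriction of $\X^\bullet$ over $\X_C$ is the tower of $\X_C$, for any difference of cosieves $C$. We induct on $\alpha$. If $\alpha=0$, then $P$ is discrete, the strata form an open cover, and $g_0$ is an equivalence over each of them.

Let $\alpha>0$. The cosieves $\{r<\delta\}$ with $\delta<\omega^\alpha$ cover $P$. By \ref{F:local}, we may assume that $r$ is bounded by some $\delta<\omega^\alpha$. If $\alpha$ is a limit, then $\delta\leq\omega^\beta$ for some $\beta<\alpha$. So $g_\beta$ is an equivalence, and hence so is $g_\alpha$.

If $\alpha=\beta+1$, then $r<\omega^\beta\cdot n$ for some finite $n$. Divide $P$ into the blocks
\[ C_k=\{p:\ \omega^\beta\cdot k\leq r(p)<\omega^\beta\cdot(k+1)\},\qquad0\leq k<n. \]
By the inductive hypothesis, $g_\beta$ is an equivalence over each $\X_{C_k}$. The $\infty$-topos $\X$ is built from the $\X_{C_k}$ by finitely many open-closed decompositions, so $g_\beta^*$ is conservative. Suppose $g_\beta^*x^\bullet$ is split. Then the restriction of $x^\bullet$ to each $\X_{C_k}$ is split, so $x^\bullet$ is good, and $g_\beta^*$ preserves its totalization. By \ref{F:BBL}, $g_\beta$ is comonadic. This means that $g_{\beta+1}$ is an equivalence.
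\end{proof}

\subsection{The lower bound}

To show that $g_\alpha$ is not an equivalence, it is enough to find a non-null map of pointed objects that $g_\alpha^*$ makes null. We construct such maps for all $\alpha$ at once. Call a map of pointed objects in an $\infty$-topos \emph{stably essential} if it is not null after applying $\Sigma^\infty$.

\begin{prp}\label{prp:lower}
Let $P$ be noetherian and $p\in P$. There exist a $P$-stratified $\infty$-topos $\X(p)$ with $U_p\simeq1$ and an inverse system $(b^\delta)$ of pointed objects of $\X(p)$, indexed by the ordinals, such that:
\begin{enumerate}[label=(\roman*)]
\item $b^\delta\simeq\ast$ for $\delta>\rk(p)$;
\item the map $b^{\rk(p)}\to b^0$ is stably essential;
\item for all ordinals $\delta$ and $\alpha$, the functor $g_\alpha^*$ sends $b^{\delta+\omega^\alpha}\to b^\delta$ to a null map.
\end{enumerate}
\end{prp}
\begin{proof}
We induct on $\gamma=\rk(p)$. If $\gamma=0$, take $\X(p)=\Spc$, concentrated in the stratum $p$, with $b^0=S^0$. Suppose now that $\gamma>0$.

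\emph{Construction.} Let $\U=\prod_{q>p}\X(q)$, stratified componentwise by opens $V_O$. Then $V_O\simeq1$ whenever $O\supset P^{>p}$. Let $(a^\delta)$ be the inverse system in $\U$ whose components are the given systems. By Lemma~\ref{lem:change}(1) and \ref{F:local}, the tower of $\U$ is the product of the towers of the $\X(q)$, so $(a^\delta)$ satisfies (iii). For each $\epsilon<\gamma$ there is a $q>p$ with $\rk(q)\geq\epsilon$. By (ii) for this $q$, the map $a^\epsilon\to a^0$ is stably essential.

Using unpointed mapping spaces, define
\[ \phi\colon\U\to\Spc,\qquad\phi(u)=\colim_{\epsilon<\gamma}\Map_\U(a^\epsilon,u). \]
This functor is accessible and left exact. Put $\X=\X(p)=\Gl(\phi)$. Let $U_O$ be the terminal object if $p\in O$, and $(V_O,\emptyset\to\phi V_O)$ otherwise. This is a $P$-stratification with $U_p\simeq1$, with open part $\X_{/U_{>p}}=\U$, and with $\X_p=\Spc$.

The identity of the pro-object $(a^\delta)_{\delta<\gamma}$ is a point $\iota$ of $\lim_{\delta<\gamma}\phi(a^\delta)$. It defines compatible pointed maps $S^0\to\phi(a^\delta)$, and so an inverse system of pointed objects
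\[ c^\delta=(a^\delta,\,S^0\to\phi(a^\delta)),\qquad\delta<\gamma. \]
For pointed $a\in\U$, write $j_!a=(a,\ast\to\phi a)$. Colimits in $\X$ are computed on the open and closed parts. We thus have cofiber sequences
\[ j_!a^\delta\to c^\delta\to i_*S^0\xrightarrow{\ \partial_\delta\ }\Sigma j_!a^\delta, \]
natural in $\delta<\gamma$, whose third term is constant. Define $b^\delta=\Sigma j_!a^\delta$ for $\delta<\gamma$, define $b^\gamma=i_*S^0$ with transition maps $\partial_\delta$, and let $b^\delta=\ast$ for $\delta>\gamma$. Then (i) holds.

\emph{Proof of (ii).} Write $\mathrm Q=\Omega^\infty\Sigma^\infty=\colim_n\Omega^n\Sigma^n$, which commutes with inverse images. Suppose $\Sigma^\infty\partial_0$ is null. Then $\Sigma^\infty j_!a^0\to\Sigma^\infty c^0$ has a retraction. Its adjoint is a pointed map
\[ c^0\to\mathrm Qj_!a^0\simeq(\mathrm Qa^0,\,\ast\to\phi\mathrm Qa^0) \]
whose open part is the unit $a^0\to\mathrm Qa^0$. So the unit carries $\iota$ into the component of the base point of $\phi(\mathrm Qa^0)$. In other words, for some $\epsilon<\gamma$ the composite $a^\epsilon\to a^0\to\mathrm Qa^0$ is freely homotopic to the constant map.

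Evaluation at the base point, $\Map(a^\epsilon,\mathrm Qa^0)\to\Map(1,\mathrm Qa^0)$, has a section given by the constant maps. By the long exact sequence, the composite is then null as a pointed map. This contradicts the fact that $a^\epsilon\to a^0$ is stably essential.

\emph{Proof of (iii).} If $\delta+\omega^\alpha>\gamma$, the source is a point. If $\delta+\omega^\alpha<\gamma$, the map is obtained by applying $\Sigma j_!$ to $a^{\delta+\omega^\alpha}\to a^\delta$. Since $\Sigma j_!$ commutes with inverse images, the claim follows from Lemma~\ref{lem:change}(1) and (iii) for $\U$.

It remains to treat $\delta+\omega^\alpha=\gamma$, where the map is $\partial_\delta$. Let $\Gamma=\Map_\U(1,-)$, and let $\theta\colon\phi\to\Gamma$ be evaluation at the base points. Stratify $\X'=\Gl(\Gamma)$ in the same way as $\X$. The transformation $\theta$ induces a stratified morphism $e\colon\X'\to\X$ with
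\[ e^*(u,z\to\phi u)=(u,z\to\Gamma u),\qquad e_*(u,z\to\Gamma u)=(u,z\times_{\Gamma u}\phi u\to\phi u). \]
It is an equivalence on strata, so $g_0=eg'_0$. An object of $\X'$ with open part $u$ is $e$-fixed if $\theta_u$ is an equivalence.

We check the hypothesis of Lemma~\ref{lem:change}(2). Let $\beta<\alpha$, and write $k\colon\U^\beta\to\U$ for the structure map of the tower of $\U$. By Lemma~\ref{lem:change}(1), any object in the image of $(g'_\beta)_*$ has open part of the form $k_*v$. The fiber of $\theta_{k_*v}$ over a point $x\colon1\to v$ is the colimit of pointed mapping spaces
\[ \colim_{\epsilon<\gamma}\Map_\ast\bigl(k^*a^\epsilon,(v,x)\bigr). \]
Since $\gamma=\delta+\omega^\alpha$ and $\beta<\alpha$, we have $\epsilon+\omega^\beta<\gamma$ for every $\epsilon<\gamma$. By (iii) for $\U$, the transition map from stage $\epsilon$ to stage $\epsilon+\omega^\beta$ is null. So the colimit is contractible, and $\theta_{k_*v}$ is an equivalence.

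Lemma~\ref{lem:change}(2) now shows that $g_\alpha^*$ factors through $e^*$. Finally, $\theta$ sends $\iota$ to the base point, so the structure map $S^0\to\Gamma a^\delta$ of $e^*c^\delta$ is null. Hence $e^*c^\delta\to e^*i_*S^0$ has a section, and $e^*\partial_\delta$ is null.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(2) and (3)]
Suppose first that $P$ contains a chain $p_0<p_1<\cdots$. Stratify $\Spc$ by setting $U_O=1$ if $O$ contains some $p_n$, and $U_O=\emptyset$ otherwise. This preserves joins and finite meets. If $P^{\geq q}$ contains $p_n$, then $P^{>q}$ contains $p_{n+1}$. So $U_q=U_{>q}$ for all $q$, and every stratum is empty. This proves (3). Every stage of the tower is then empty as well, so no $g_\alpha$ is an equivalence.

Now let $P$ be noetherian. If all ranks are less than $\omega^\alpha$, then Proposition~\ref{prp:upper} with $r=\rk$ shows that the counit $g_\alpha$ is always an equivalence. If instead $\rk(p)\geq\omega^\alpha$ for some $p$, consider $\X(p)$. The stably essential map $b^{\rk(p)}\to b^0$ factors through $b^{\omega^\alpha}\to b^0$, so the latter is not null. It is made null by $g_\alpha^*$, by Proposition~\ref{prp:lower}(iii). Hence $g_\alpha$ is not an equivalence.
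\end{proof}

\begin{rem}
Over a poset that is not noetherian, Theorems~\ref{thmB} and~\ref{thmC} still classify the stratified $\infty$-topoi for which $\Theta$, respectively $g_\alpha$, is an equivalence. Joint conservativity of the $\Phi^p$ is necessary for some $g_\alpha$ to be an equivalence. We do not decide whether it is sufficient in that setting.
\end{rem}

\end{document}
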